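\documentclass[10pt, conference]{IEEEtran}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Capacity of Symmetric $K$-User Gaussian Very Strong Interference Channels via Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Sridharan, Jafarian, Vishwanath and Jafar: in the symmetric $K$ user Gaussian interference channel with power $P$ and cross gain $a$, interference costs no rate when $a^2\geq (P+1)^2/P$. The codewords are terms of one random arithmetic progression, reduced modulo a cube. Each receiver divides with remainder twice. The first remainder is its signal with the interference removed, and the second quotient is its message. No good lattice, finite field or discretization is needed. The analysis uses only the union bound and the inequalities of Chebyshev and Markov.
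\end{abstract}

\section{Introduction}
Exact capacity regions of Gaussian interference channels are rare. For two users, the first was found by Carleial \cite{Carleial} under very strong interference, and the strong interference case followed in \cite{HK,Sato}. With more users, it helps to make the interferers look like a single transmitter. Bresler, Parekh and Tse \cite{BPT} did this with lattices on the many-to-one channel. Sridharan, Jafarian, Vishwanath and Jafar \cite{SJVJ} did it on the fully connected symmetric channel, and found a very strong interference condition that does not depend on the number of users. Their proof, written out for three users, combines the Minkowski--Hlawka theorem, Loeliger's decoding bound \cite{Loeliger} and the Urbanke--Rimoldi coding theorem \cite{UR}.

Later work offers other routes. Ordentlich, Erez and Nazer \cite{OEN} treat the regime through compute-and-forward \cite{NG}, which rests on the nested lattice codes of Erez and Zamir \cite{EZ}. The existence proof for such codes was simplified in \cite{OE} and again in \cite{QFH}. Both proofs lift linear codes over large prime fields to Euclidean space. For one user, Campello, Dadush and Ling \cite{CDL} give a short argument that takes a lattice good for Gaussian noise as given and shapes it with a discrete Gaussian distribution. Lim et al.\ \cite{Lim} prove a coding theorem over finite fields and reach the Gaussian channel by discretization.

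In this paper, we prove the theorem of \cite{SJVJ} for every $K$ without any of these constructions. We keep the strategy of \cite{SJVJ}, which is to remove the sum of the interferers first, and we use the MMSE scaling of \cite{EZ}. The simplification is that the code need not lie in a lattice. An arithmetic progression is enough, because the sums of $K-1$ of its terms lie in a progression at most $K$ times as long, and a constant factor costs no rate. The common difference can then be a continuous uniform vector. The probability of confusing two indices is exactly the normalized volume of a ball, and the rate is read off from the ratio of two radii.

Section II fixes the model, and Section III states the result. Section IV proves two short lemmas. Section V constructs the code and records the origin of each ingredient. Section VI concludes.

\section{Channel Model}
There are $K\geq 2$ transmitter-receiver pairs with independent, uniformly distributed messages. Over a block of $n$ channel uses, receiver $j$ observes
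\begin{equation}\label{eq:channel}
Y_j = X_j + a\sum_{k\neq j} X_k + Z_j \ \in \mathbb{R}^n .
\end{equation}
Here $a$ is a real constant, and $Z_j$ is a standard Gaussian vector independent of the inputs. The input $X_k$ encodes message $k$ and satisfies $\mathrm{E}\|X_k\|^2\leq nP$, where $P>0$. A rate tuple is achievable if there are codes of at least those rates whose error probability tends to zero as $n\to\infty$. The capacity region is the closure of the set of achievable tuples. Logarithms are to base $2$.

\section{Very Strong Interference Condition}
\subsection{Decoding the Interfering Messages}
When $K=2$ and $a^2\geq 1+P$, a receiver can decode the other user's message at full rate and subtract it \cite{Carleial}. Decoding all $K-1$ interfering messages in this way requires $a^2$ to grow exponentially with $K$ \cite{SJVJ}.

\subsection{A Noiseless Example}
The deterministic example of \cite{SJVJ} can be put in arithmetic form. Drop the noise, let $a$ be a positive integer, and take inputs in $\{0,\ldots,a-1\}$. Dividing $Y_1$ by $a$ gives quotient $X_2+\cdots+X_K$ and remainder $X_1$, however many users there are. Section IV defines a division with remainder that plays this role in $\mathbb{R}^n$.

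\subsection{Aligning the Interference}
\begin{thm}[{\cite[Theorem 1]{SJVJ}}]\label{thm:main}
If
\begin{equation}\label{eq:condition}
a^2\geq \frac{(P+1)^2}{P},
\end{equation}
then the capacity region of (\ref{eq:channel}) consists of all $(R_1,\ldots,R_K)$ with $0\leq R_k\leq \frac12\log(1+P)$ for every $k$.
\end{thm}

The outer bound is the single user converse. Reveal the other inputs to receiver $j$. It is left with $X_j+Z_j$, so Fano's inequality and the Gaussian maximum entropy bound give
\begin{equation*}
nR_j\leq I(X_j;X_j+Z_j)+o(n)\leq \tfrac n2\log(1+P)+o(n).
\end{equation*}

We prove achievability in the following form. The two terms in the maximum correspond to the two rate constraints in \cite[Section V]{SJVJ}.

\begin{thm}\label{thm:rate}
Let $a\neq 0$ and
\begin{equation}\label{eq:N0}
N_0=\max\left\{\frac{1+P}{a^2},\ \frac{P}{1+P}\right\}.
\end{equation}
If $0<R<\frac12\log(P/N_0)$, then $(R,\ldots,R)$ is achievable. Moreover, the codes can be chosen so that every codeword satisfies $\|x\|^2\leq nP$ and the error probability tends to zero uniformly over the messages.
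\end{thm}

Condition (\ref{eq:condition}) says exactly that $N_0=P/(1+P)$, that is, $P/N_0=1+P$. Theorem \ref{thm:main} therefore follows from Theorem \ref{thm:rate}, since a user may always lower its rate and the capacity region is closed.

\section{Preliminaries and Notation}
Fix $L>0$ and let $Q=[-L/2,L/2)^n$. Write $u\equiv v$ if $u-v\in L\mathbb{Z}^n$, and let $[u]$ be the unique point of $Q$ with $[u]\equiv u$. For $A\subseteq Q$, let $\mu(A)=\mathrm{vol}(A)/L^n$. If $\theta$ is uniform on $Q$, then for every $w\in\mathbb{R}^n$ and every integer $\ell\geq1$,
\begin{equation}\label{eq:uniform}
[w+\ell\theta]\ \text{ is uniform on } Q .
\end{equation}
Indeed, the coordinates of $w+\ell\theta$ are independent, and each is uniform on an interval of length $\ell L$.

Now fix a ball $B\subseteq Q$, a positive integer $T$ and a vector $\theta\in Q$. To \emph{divide} $y\in\mathbb{R}^n$ by $\theta$, find the smallest $m\in\{0,\ldots,T\}$ with $[y-m\theta]\in B$. The \emph{quotient} is $m$ and the \emph{remainder} is $[y-m\theta]$. If there is no such $m$, declare an error. Call $w\in\mathbb{R}^n$ \emph{safe} for $\theta$ if
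\begin{equation*}
w\in B\quad\text{and}\quad [w+\ell\theta]\notin B\ \text{ for } \ell=1,\ldots,T .
\end{equation*}

\begin{lem}\label{lem:division}
(a) If $y\equiv m\theta+w$, where $m\in\{0,\ldots,T\}$ and $w$ is safe for $\theta$, then dividing $y$ by $\theta$ gives quotient $m$ and remainder $w$.

(b) If $\theta$ is uniform on $Q$ and $W$ is a random vector independent of $\theta$, then
\begin{equation*}
\Pr(W\text{ is not safe for }\theta)\leq \Pr(W\notin B)+T\mu(B).
\end{equation*}
\end{lem}
\begin{IEEEproof}
(a) We have $[y-m\theta]=w\in B$, while $[y-m'\theta]=[w+(m-m')\theta]\notin B$ for $0\leq m'<m$.

(b) Condition on $W$. By (\ref{eq:uniform}), each of the $T$ events $[W+\ell\theta]\in B$ has probability $\mu(B)$. Apply the union bound.
\end{IEEEproof}

\begin{lem}\label{lem:noise}
Let $Z$ be standard Gaussian in $\mathbb{R}^n$ and let $x$ be a fixed vector with $\|x\|^2\leq nP$. If $b,c$ are real and $b^2P+c^2\leq N_0<N$, then
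\begin{equation*}
\Pr\left(\|bx+cZ\|^2>nN\right)\leq \frac{2N_0^2}{n(N-N_0)^2}.
\end{equation*}
\end{lem}
\begin{IEEEproof}
The squared norm has mean $b^2\|x\|^2+nc^2\leq nN_0$ and variance $4b^2c^2\|x\|^2+2nc^4\leq 2nN_0^2$. Apply Chebyshev's inequality.
\end{IEEEproof}

\section{Achievability Proof for the $K$ User Symmetric Gaussian Interference Channel}
We now prove Theorem \ref{thm:rate}. Choose $N>N_0$ with $R<\frac12\log(P/N)$. Since $R>0$, we have $N<P$. Let $B$ and $S$ be the closed balls about the origin with radii $\sqrt{nN}$ and $\sqrt{nP}$. Take $L=3\sqrt{nP}$, so that $B\subseteq S\subseteq Q$. Set
\begin{equation*}
M=\left\lceil \frac{2\cdot 2^{nR}}{\mu(S)}\right\rceil,\qquad T=KM .
\end{equation*}
Since $M\leq 3\cdot2^{nR}/\mu(S)$ and $\mu(B)/\mu(S)=(N/P)^{n/2}$,
\begin{equation}\label{eq:small}
T\mu(B)\leq 3K\,2^{nR}(N/P)^{n/2}\longrightarrow 0 .
\end{equation}

\emph{The two remainders:} Let $\alpha=P/(1+P)$. For $x\in S$ and a standard Gaussian vector $Z$, put
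\begin{equation}\label{eq:UV}
U=\frac{x+Z}{a},\qquad V=\alpha(x+Z)-x .
\end{equation}
Both have the form $bx+cZ$. The quantity $b^2P+c^2$ equals $(1+P)/a^2$ for $U$, and $(1-\alpha)^2P+\alpha^2=P/(1+P)$ for $V$. By (\ref{eq:N0}), Lemma \ref{lem:noise} applies to both.

Let $e(x,\theta)$ be the probability, over $Z$ alone, that at least one of $U,V$ is not safe for $\theta$. For $\theta$ uniform on $Q$ and every $x\in S$, Lemmas \ref{lem:division}(b) and \ref{lem:noise} give
\begin{equation}\label{eq:eps}
\mathrm{E}_\theta\, e(x,\theta)\leq \epsilon_n:=\frac{4N_0^2}{n(N-N_0)^2}+2T\mu(B),
\end{equation}
and $\epsilon_n\to0$ by (\ref{eq:small}).

\emph{Choice of the codebook:} Call a pair $(x,\theta)\in Q\times Q$ \emph{good} if $x\in S$ and $e(x,\theta)\leq 2\epsilon_n$. By (\ref{eq:eps}) and Markov's inequality, each $x\in S$ forms a good pair with a uniform $\theta$ with probability at least $1/2$. Hence a uniform pair is good with probability at least $\mu(S)/2$.

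Draw $s$ and $\theta$ independently and uniformly from $Q$, and form the progression
\begin{equation*}
x_m=[s+m\theta],\qquad m=1,\ldots,M .
\end{equation*}
Given $\theta$, the point $x_m$ is uniform on $Q$, because $s$ is. Thus each $(x_m,\theta)$ is a uniform pair, and the expected number of indices $m$ for which it is good is at least $M\mu(S)/2\geq 2^{nR}$.

Fix $s$ and $\theta$ for which there are at least $2^{nR}$ such indices. These indices are the message set of every user. To send $m_k$, transmitter $k$ sends $X_k=x_{m_k}$. This point lies in $S$, so it meets the power constraint.

\emph{Decoding at receiver $j$:} Let $U$ and $V$ be as in (\ref{eq:UV}), with $x=x_{m_j}$ and $Z=Z_j$. Whatever the messages are, both are safe for $\theta$ with probability at least $1-2\epsilon_n$. Suppose that they are. By (\ref{eq:channel}),
\begin{equation*}
\frac{Y_j}{a}-(K-1)s\ \equiv\ \Big(\sum_{k\neq j}m_k\Big)\theta+U ,
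\end{equation*}
and $0\leq\sum_{k\neq j}m_k\leq T$. The receiver divides the left side by $\theta$. By Lemma \ref{lem:division}(a), the remainder is $U$. The receiver now knows $aU=x_{m_j}+Z_j$, and computes
\begin{equation*}
\alpha aU-s\ =\ x_{m_j}-s+V\ \equiv\ m_j\theta+V .
\end{equation*}
It divides by $\theta$ again. By Lemma \ref{lem:division}(a), the quotient is $m_j$.

For every tuple of messages, the probability that some receiver errs is therefore at most $2K\epsilon_n$, which tends to zero. This proves Theorem \ref{thm:rate}, and with it Theorem \ref{thm:main}. \hfill$\blacksquare$

\smallskip
\emph{Remark 1:} The threshold in (\ref{eq:condition}) is the value of $a^2$ at which the bounds on the powers of $U$ and $V$ coincide. It does not involve $K$ because neither remainder involves the interferers. They only lengthen the range of possible quotients from $M$ to $KM$.

\emph{Remark 2:} If $a^2\geq P+1$, then $N_0\leq1$, so all positive symmetric rates below $\frac12\log P$ are achievable. This recovers the second theorem of \cite{SJVJ} from the same construction.

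\emph{Remark 3 (origin of the ingredients):} The progression is a real-valued relative of random coset codes \cite[Section 6.2]{Gallager} and of Construction A with a single generator, where $m$ and the entries of $\theta$ lie in a prime field. The latter is used in \cite{EZ}. Jafarian and Vishwanath \cite{JV} apply it to interference channels, starting from good nested lattices and choosing the indices from arithmetic progressions. Averaging by means of (\ref{eq:uniform}) is a classical step in proofs of the Minkowski--Hlawka theorem \cite{DR}. Lemma \ref{lem:division}(b) is the counterpart of Loeliger's bound on ambiguous decoding, and averaging over a shift to count codewords also appears in his paper \cite{Loeliger}. The factor $\alpha$ comes from \cite{EZ}. Discarding points of excessive power is used in \cite{QFH}, and selecting a shift by Markov's inequality in \cite{CDL}. None of these results is invoked above. Our contribution is the observation that a finite progression with a real random difference can replace the lattice, so that one two-line lemma covers both decoding steps.

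\section{Conclusions}
We have reproved that all $K$ users of the symmetric Gaussian interference channel attain $\frac12\log(1+P)$ when $a^2\geq(P+1)^2/P$, for every $K\geq2$ and $P>0$. The codes are deterministic, meet the power constraint codeword by codeword, and have vanishing maximal error probability. The only alignment property used is that a sum of $K-1$ indices from $\{1,\ldots,M\}$ is at most $KM$.

\end{document}
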